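\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\PtCA}{\Pi^1_2\mbox{-}\mathsf{CA}_0}
\newcommand{\PTI}{\Pi^1_1\mbox{-}\mathsf{TI}_0}
\newcommand{\PTR}{\Pi^1_1\mbox{-}\mathsf{TR}_0}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\MIM}{\mathsf{MIM}}

\begin{document}

\title{A short proof of the matching theorems\\
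for countable graphs, in $\PCA$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steffens showed in 1977 that every countable graph has a matching of maximal
support, and he characterized the countable graphs with a perfect matching.
Flood, Jura, Levin and Markkanen carried out his argument in $\PtCA^+$. We give
a shorter, self-contained proof, which treats one vertex at a time and makes no
use of Zorn's lemma.

The proof goes through in $\PCA$, which is optimal for maximal matchings. We
also give a short argument, over $\RCA$, that the perfect matching theorem
implies $\ATR$.
\end{abstract}

\section{Introduction}

In a finite graph, a largest matching can be found by switching along
augmenting paths until none is left. In a countable graph this process may have
no useful limit, since a vertex can change partners infinitely often.
Steffens~\cite{steffens} proved that a matching without augmenting paths exists
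nevertheless, and Flood, Jura, Levin and Markkanen~\cite{fjlm} asked which
axioms are needed to find one.

Our aim is a simpler proof of their upper bounds for arbitrary countable graphs.
The simplification also lowers those bounds.

\subsection{Perfect and maximal matchings}

Graphs are simple, and their vertices are natural numbers. A \emph{matching} is
a set $M$ of pairwise disjoint edges. Its \emph{support} $V(M)$ is the set of
their ends, and $M$ \emph{covers} the elements and subsets of $V(M)$. Paths are
finite or one-way infinite and repeat no vertex. A path is
\emph{$M$-alternating} if its edges are alternately in and out of $M$. Such a
path is \emph{$M$-augmenting} if it starts at an uncovered vertex and is either
infinite or ends at a second uncovered vertex.

\begin{definition}[Steffens~\cite{steffens}]
A graph satisfies \emph{condition~(A)} if, whenever a matching $M$ misses a
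vertex $s$, some $M$-augmenting path starts at $s$. An $M$-augmenting path is
\emph{proper} if it contains an edge of $M$, and $M$ is \emph{independent} if it
has no proper augmenting path.
\end{definition}

\begin{theorem}[Steffens~\cite{steffens}]\label{thm.steffens}
Every countable graph has a matching whose support is maximal under inclusion.
If the graph satisfies condition~(A), then it has a perfect matching, that is,
one covering every vertex.
\end{theorem}

\subsection{Earlier proofs and their strength}

Steffens' proof runs through infinitely many rounds, each of which uses Zorn's
lemma to find maximal independent matchings. In~\cite{fjlm} these are obtained
from $\beta_2$-models, in $\PtCA$ (Theorem~4.7 there). Iterating this, with the
help of lemmas quoted from~\cite{steffens}, gives perfect matchings in
$\PtCA^+$, the system that allows $\Pi^1_2$ comprehension to be iterated along
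$\N$ (Theorem~4.8). A further argument combines the two results to obtain
matchings of maximal support (Corollary~4.13). We know of no later improvement.
Shore~\cite{shore} studies a related principle for injective choice functions,
and reports that its known proofs also use $\PtCA^+$.

We construct a matching of maximal support directly, and the other two results
follow at once. Each step adds either a single edge or the part of a matching
that can be reached from a single vertex. Nothing has to be maximal along the
way. For this reason it is enough to look at hyperarithmetical matchings, and no
reflection argument is needed.

Several ingredients come from earlier work. Independent matchings are due to
Steffens, and Lemma~\ref{lem.reach} is, for uncovered vertices, close to his
description of condition~(A) by independent subgraphs
\cite[Lemma~5]{steffens}. Our pinned vertices play the part that critical sets
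play in the bipartite theory of Podewski and Steffens~\cite{ps}. In that setting
it is a familiar step to combine critical sets, one for each neighbor of a
vertex, into an obstruction; see~\cite[Section~6]{abj} for a recent example.
The idea of searching only in a countable family of sets that satisfies a choice
principle comes from Simpson's proof of K\"onig's duality theorem in
$\ATR$~\cite{simpsonkdt}. Shafer~\cite{shafer} treats Menger's theorem in a
similar way.

No result of matching theory is assumed below. The facts from logic that we use
are in Simpson's book~\cite{simpson}, and are stated where they are needed.

\section{Summary of results}

We keep the names used in~\cite{fjlm}.

\begin{statement}
We consider the following sentences of second order arithmetic.
\begin{enumerate}
\item $\MM$: every graph has a matching of maximal support.
\item $\MIM$: every graph has an independent matching whose support is maximal
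among the supports of independent matchings.
\item $\PM$: every graph satisfying condition~(A) has a perfect matching.
Finite Path $\PM$ is the same assertion for graphs without infinite paths.
\item Sequential $\PM$: for every sequence $\langle G_i\rangle$ of disjoint
graphs there is a sequence $\langle M_i\rangle$ of matchings such that $M_i$ is
a perfect matching of $G_i$ whenever $G_i$ satisfies condition~(A).
\end{enumerate}
\end{statement}

The main theorem is the following. Its whole proof is in
Section~\ref{sec.main}.

\begin{theorem}\label{thm.main}
$\PCA$ proves $\MM$, $\MIM$, $\PM$ and Sequential $\PM$.
\end{theorem}

This contains the three upper bounds quoted above. It also confirms
Conjecture~4.19 of~\cite{fjlm}, that $\PtCA$ proves $\MM$, that $\PTR$ proves
$\PM$, and that $\MM$ and $\MIM$ are equivalent. The last assertion uses the
reversals of~\cite{fjlm}, which we recall with proofs in
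Section~\ref{sec.lower}. In Section~\ref{sec.rayless} we simplify their lower
bound for Finite Path $\PM$ and remove its extra induction hypothesis.
Figure~\ref{fig.summary} shows the resulting picture.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node (pca) at (0,2.6) {$\PCA$};
\node (atr) at (0,0) {$\ATR$};
\node (mm) at (8,2.6) {$\MM$; $\MIM$; Sequential $\PM$};
\node (pm) at (8,1.3) {$\PM$};
\node (fp) at (8,0) {Finite Path $\PM$};
\draw[<->] (pca) -- node[above]
  {\scriptsize Thms.~\ref{thm.main} and \ref{thm.equiv}} (mm);
\draw[->] (pca) -- (atr);
\draw[->] (mm) -- (pm);
\draw[->] (pm) -- (fp);
\draw[->] (fp) -- node[above] {\scriptsize Thm.~\ref{thm.atr}} (atr);
\end{tikzpicture}
\caption{Implications over $\RCA$}
\label{fig.summary}
\end{figure}

\section{Finding matchings of maximal support}\label{sec.main}

We begin with the graph theory, all of which takes place in $\ACA$.

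We identify a path with its set of edges, and use the usual switching argument.
Suppose that $v$ is covered by exactly one of two matchings $K$ and $N$. The
component of $v$ in the symmetric difference $K\sd N$ is then a path $P$ that
starts at $v$ and alternates between $K$ and $N$. It is infinite, or it ends at
a second vertex covered by exactly one of them. Both $K\sd P$ and $N\sd P$ are
matchings, and in each case the support changes exactly at the ends of~$P$.

\begin{definition}
Let $N$ be a matching of a graph $H$, and let $v\in V(H)$. Consider all
matchings of $H$ that cover $V(N)\setminus\{v\}$. If all of them cover $v$, then
$N$ \emph{pins} $v$ in $H$. If none of them covers $v$, then $N$ \emph{blocks}
$v$ in $H$. In either case, $N$ \emph{decides} $v$ in $H$.
\end{definition}

Since $N$ is among the matchings considered, it covers the vertices it pins and
misses those it blocks. Pinning and blocking are $\Pi^1_1$ properties, and each
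passes from $N$ to any matching containing $N$. A matching has maximal support
exactly when it blocks every vertex it misses.

An \emph{$N$-path from $v$} is an $N$-alternating path that starts at $v$ and
whose first edge, if there is one, lies in $N$ when $v\in V(N)$. It
\emph{escapes} if it is infinite or ends outside $V(N)\cup\{v\}$. For
$v\notin V(N)$, the escaping paths are just the augmenting paths from $v$. An
edge \emph{leaves} a set if exactly one of its ends is in the set.

\begin{lemma}\label{lem.paths}
Let $N$ be a matching.
\begin{enumerate}
\item $N$ decides $v$ if and only if no $N$-path from $v$ escapes.
\item $N$ is independent if and only if no matching that covers $V(N)$ has an
edge leaving $V(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $P$ escapes, then $N\sd P$ covers $V(N)\setminus\{v\}$ and disagrees with
$N$ on whether $v$ is covered. Conversely, if $K$ is a matching with these two
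properties, then the component of $v$ in $K\sd N$ escapes.

(2) If $P$ is a proper augmenting path, then $N\sd P$ covers $V(N)$ and contains
the first edge of $P$, which leaves $V(N)$. Conversely, if $K$ covers $V(N)$ and
matches some $s\notin V(N)$ into $V(N)$, then the component of $s$ in $K\sd N$
is a proper augmenting path.
\end{proof}

The proof rests on three lemmas. The first makes a deciding matching
independent. Write $R(N,v)$ for the set of edges of $N$ that lie on some finite
$N$-path from $v$. This set is arithmetical in $N$ and the graph.

\begin{lemma}\label{lem.reach}
If $N$ decides $v$, then $R=R(N,v)$ is independent and decides $v$ in the same
way.
\end{lemma}

\begin{proof}
If an $N$-path from $v$ ends at $x\in V(N)$, then the $N$-edge at $x$ either is
the last edge of the path or extends it, and so belongs to $R$. Thus $R$ and $N$
agree at every vertex that such paths reach. By induction on length, the
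$R$-paths from $v$ are the $N$-paths from $v$, and none of them escapes. So $R$
decides $v$, and it covers $v$ exactly when $N$ does.

Suppose that $P$ is a proper $R$-augmenting path. For each vertex $x$ of $P$
there is an escaping $R$-path $P_x\subseteq P$ from $x$: take all of $P$ if $x$
is an end, and otherwise follow $P$ from $x$ in the direction of its $R$-edge.
In particular, $v$ is not on $P$. Since $P$ contains an edge of $R$, there is an
$R$-path $Q$ from $v$ that meets $P$ only in its last vertex $x$. As $Q$ does
not escape, $x\in V(R)$. The $R$-edge at $x$ lies on $P$, so the last edge of
$Q$ is not in $R$. Then $Q$ followed by $P_x$ is an escaping $R$-path from $v$,
a contradiction.
\end{proof}

The second lemma extends an independent matching so that it pins one more
vertex.

\begin{lemma}\label{lem.merge}
If $M$ is independent and $N$ pins $u$, then $u$ is also pinned by the matching
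\[
M*N=M\cup\{e\in N : e\cap V(M)=\emptyset\}.
\]
\end{lemma}

\begin{proof}
Suppose that a matching $K$ covers $V(M*N)\setminus\{u\}$ and misses $u$. The
component $P$ of $u$ in $K\sd N$ is an $N$-path from $u$, so it does not escape.
It therefore ends, with an edge $e\in N$, at a vertex $y\neq u$ missed by $K$.
Then $y\notin V(M*N)$. This means that $y\notin V(M)$ and that $e$ meets $V(M)$,
so $e$ leaves $V(M)$. But $K\sd P$ contains $e$ and covers
$V(K)\cup\{u\}\supseteq V(M)$, contrary to Lemma~\ref{lem.paths}(2).
\end{proof}

The third lemma says what happens when deleting a vertex creates a new
obstruction.

\begin{lemma}\label{lem.delete}
If $N$ blocks $s$ in $H-v$ but not in $H$, then some matching that differs from
$N$ in finitely many edges pins $v$ in $H$.
\end{lemma}

\begin{proof}
There is an $N$-augmenting path $P$ from $s$ in $H$, and it must meet $v$. Since
$v\notin V(N)$, it ends there. So $N\sd P$ has support $V(N)\cup\{s,v\}$. No
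matching of $H-v$ covers $V(N)\cup\{s\}$, which says precisely that $N\sd P$
pins $v$.
\end{proof}

\subsection{Hyperarithmetical sets}

Fix a graph $G$ and work in $\PCA$. Let $\F$ be the family of sets that are
$\Delta^1_1$ in $G$. We need only the following standard properties of $\F$.
A reader who wants Theorem~\ref{thm.steffens} without regard to axioms may take
$\F$ to be the family of all subsets of $\N$, for which (1) is trivial and (2)
is countable choice, and go on to Section~\ref{sec.proof}.

\begin{lemma}\label{lem.hyp}
The family $\F$ contains $G$ and has the following properties.
\begin{enumerate}
\item It is closed under arithmetical comprehension and under arithmetical
recursion along $\N$.
\item Let $\psi(n,X)$ be $\Pi^1_1$ with parameters in $\F$. If for every $n$
some $X\in\F$ satisfies $\psi(n,X)$, then $\F$ contains a sequence
$\langle Y_n\rangle$ with $\psi(n,Y_n)$ for all $n$.
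\item There is a sequence $\langle X_e : e\in I\rangle$, with $I\subseteq\N$,
that lists $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three facts provable in $\ATR$
\cite[Sections V.1, V.8 and VIII.4]{simpson}. There is a universal $\Pi^1_1$
formula. The $\Pi^1_1$ formulas are closed under number quantifiers. Finally,
Kreisel's uniformization theorem holds: each $\Pi^1_1$ relation on numbers
contains the graph of a partial function that has the same domain and is
$\Pi^1_1$ in the same parameters.

Uniformizing a universal relation lists the partial functions $f_e$ whose graphs
are $\Pi^1_1$ in $G$, in such a way that ``$f_e(m)=k$'' is $\Pi^1_1$. Let
$I=\{e : f_e\text{ is total}\}$ and $X_e=\{m : f_e(m)=1\}$. Both definitions are
$\Pi^1_1$. For $e\in I$ the relation $m\notin X_e$ is $\Pi^1_1$ as well, and the
characteristic function of any member of $\F$ is some $f_e$. This gives~(3).

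For $e\in I$ the formula $Z=X_e$ is $\Sigma^1_1$. So if $\theta$ is $\Pi^1_1$ in
$G$, then so is $\theta(X_e)$, uniformly in $e$, being equivalent to
$\forall Z\,(Z=X_e\to\theta(Z))$. In particular, parameters from $\F$ can be
eliminated. A set $Y$ obtained as in (1) exists by $\ATR$ and is the unique
solution of an arithmetical formula $\theta$ with parameters in $\F$. Then
$m\in Y$ is equivalent to $\forall Z\,(\theta(Z)\to m\in Z)$, and likewise for
$m\notin Y$, so $Y\in\F$. For (2), uniformize ``$e\in I$ and $\psi(n,X_e)$''
by a function $n\mapsto g(n)$. Then $g$ is total, and
$\langle X_{g(n)}\rangle$ and its complement are both $\Pi^1_1$ in $G$.
\end{proof}

\subsection{Proofs of \texorpdfstring{$\MM$, $\MIM$ and $\PM$}{MM, MIM and PM}}
\label{sec.proof}

We first find a partner for a vertex that cannot be decided.

\begin{lemma}\label{lem.partner}
Let $H\in\F$ be a graph, and suppose that no matching in $\F$ blocks the vertex
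$v$ in $H$. Then $v$ has a neighbor $u$ such that no matching in $\F$ pins $u$
in $H-v$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem.hyp}(2), $\F$ contains a sequence
$\langle N_u\rangle$ such that $N_u$ pins $u$ in $H-v$ for every neighbor $u$ of
$v$. Working in $H-v$, put $L_0=\emptyset$ and
\[
L_{u+1}=
\begin{cases}
L_u\cup R(L_u*N_u,\,u) & \text{if $u$ is a neighbor of $v$,}\\
L_u & \text{otherwise.}
\end{cases}
\]
Suppose that $L_u$ is an independent matching and $u$ is a neighbor of $v$. By
Lemmas~\ref{lem.merge} and~\ref{lem.reach}, $R(L_u*N_u,u)$ is independent and
pins $u$. So $L_{u+1}\subseteq L_u*N_u$ is a matching that pins $u$. As a union
of two independent matchings, it is independent by Lemma~\ref{lem.paths}(2). By
$\Pi^1_1$ induction this applies at every stage. Hence $L=\bigcup_u L_u$ is a
matching that pins every neighbor of $v$ in $H-v$, and $L\in\F$ by
Lemma~\ref{lem.hyp}(1).

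By hypothesis, some matching of $H$ covers $V(L)\cup\{v\}$. Removing its edge
$\{u,v\}$ at $v$ leaves a matching of $H-v$ that covers $V(L)\setminus\{u\}$ and
misses $u$. This is impossible, since $L$ pins $u$.
\end{proof}

The construction keeps one invariant: deleting the vertices matched so far
creates no new obstruction.

\begin{definition}
A matching $M\in\F$ of $G$ is \emph{safe} if, whenever a matching $N\in\F$
blocks a vertex $s$ in $G-V(M)$, the matching $M\cup N$ blocks $s$ in $G$.
\end{definition}

\begin{lemma}\label{lem.step}
For every safe $M$ and every vertex $v$ of $G$, some safe $M'\supseteq M$ covers
$v$ or blocks $v$ in $G$.
\end{lemma}

\begin{proof}
We may assume that $v$ is a vertex of $H=G-V(M)$.

\emph{Case 1: some matching in $\F$ decides $v$ in $H$.} By
Lemma~\ref{lem.reach}, some independent matching $R\in\F$ of $H$ does so. Let
$M'=M\cup R$. If $R$ pins $v$, then $M'$ covers $v$. If $R$ blocks $v$ in $H$,
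then $M'$ blocks $v$ in $G$, because $M$ is safe.

To check safety, let $N\in\F$ block $s$ in $H-V(R)$. A matching of $H$ covering
$V(R)\cup V(N)\cup\{s\}$ would have no edge leaving $V(R)$, so it would restrict
to a matching of $H-V(R)$ covering $V(N)\cup\{s\}$. Thus $R\cup N$ blocks $s$ in
$H$, and so $M\cup R\cup N$ blocks $s$ in $G$.

\emph{Case 2: no matching in $\F$ decides $v$ in $H$.} Take $u$ as in
Lemma~\ref{lem.partner}, and let $M'=M\cup\{\{u,v\}\}$.

To check safety, let $N\in\F$ block $s$ in $H-v-u$. No member of $\F$ pins $u$
in $H-v$, so $N$ blocks $s$ in $H-v$ by Lemma~\ref{lem.delete}. No member of
$\F$ pins $v$ in $H$, so $N$ blocks $s$ in $H$ by the same lemma. Hence
$M\cup N$ blocks $s$ in $G$, and so does the larger matching $M'\cup N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The empty matching is safe. Lemma~\ref{lem.step} therefore gives safe matchings
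$\emptyset=M_0\subseteq M_1\subseteq\cdots$ such that $M_{v+1}$ covers or blocks
$v$, for each vertex $v$. Their union $M$ blocks every vertex that it misses, so
it has maximal support.

To carry out this recursion in $\PCA$, use the list in Lemma~\ref{lem.hyp}(3).
The relations ``$X_e$ blocks $s$ in $G-V(X_d)$'' and ``$X_d\cup X_e$ blocks $s$
in $G$'' are $\Pi^1_1$, so they define sets of triples $(d,e,s)$. The conclusion
of Lemma~\ref{lem.step} is arithmetical in these sets and the list, and at each
step we take the least index that satisfies it. This proves $\MM$.

A matching of maximal support has no augmenting path. So it is independent,
which gives $\MIM$, and it is perfect if $G$ satisfies condition~(A), which
gives $\PM$. If $G$ is a disjoint union of graphs $G_i$, then for the same
reason it is perfect on each $G_i$ that satisfies condition~(A). This gives
Sequential $\PM$.
\end{proof}

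Note that pinning and blocking always refer to all matchings, and only their
witnesses are taken from $\F$. This is why the support of $M$ is truly maximal,
although $M$ need not belong to $\F$.

\section{Lower bounds for maximal matchings}\label{sec.lower}

For completeness we recall why Theorem~\ref{thm.main} is sharp for $\MM$, $\MIM$
and Sequential $\PM$. The arguments of this section are those of~\cite{fjlm},
where the first construction is credited to Sakakibara. The second also appears
in the work of Aharoni, Magidor and Shore~\cite{ams}.

Suppose that $M$ witnesses $\MM$ or $\MIM$ for a disjoint union of graphs $G_i$.
Then $M$ is perfect on each $G_i$ that has a perfect matching. Otherwise we
could replace $M$ on $G_i$ by a perfect matching, which enlarges the support and
creates no augmenting path. Also, a graph with a perfect matching $K$ satisfies
condition~(A), since the component of $s\notin V(M)$ in $K\sd M$ is
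$M$-augmenting.

\begin{lemma}\label{lem.aca}
Each of $\MM$, $\MIM$, Sequential $\PM$ and Finite Path $\PM$ implies $\ACA$
over $\RCA$.
\end{lemma}

\begin{proof}
It is enough to show that the range of any injection $f\colon\N\to\N$ exists
\cite[Lemma~III.1.3]{simpson}. Take the graph with edges $\{a_n,b_n\}$,
$\{c_n,a_{f(n)}\}$ and $\{d_n,b_{f(n)}\}$ for $n\in\N$. Its components are paths
with one or three edges, so it satisfies condition~(A), and each of the
principles gives a perfect matching. That matching omits $\{a_n,b_n\}$ exactly
when $n$ is in the range of $f$.
\end{proof}

\begin{theorem}\label{thm.equiv}
Over $\RCA$, each of $\MM$, $\MIM$ and Sequential $\PM$ is equivalent to $\PCA$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm.main}. For the other we may work in $\ACA$.
Given nonempty trees $T_i\subseteq\N^{<\N}$, it suffices to form the set of $i$
such that $T_i$ has an infinite branch \cite[Lemma~VI.1.1]{simpson}.

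Let $G_i$ have a vertex $\sigma^+$ for each $\sigma\in T_i$, and a vertex
$\sigma^-$ for each $\sigma$ other than the root. Its edges are the pairs
$\{\sigma^-,\sigma^+\}$, and the pairs $\{\sigma^+,\tau^-\}$ where $\tau$ is a
child of $\sigma$. A perfect matching joins the root to some $\tau^-$, then
$\tau^+$ to some $\rho^-$ with $\rho$ a child of $\tau$, and so on, and thus
traces an infinite branch. Conversely, an infinite branch gives a perfect
matching: use the edges $\{\sigma^+,\tau^-\}$ along it and the edges
$\{\sigma^-,\sigma^+\}$ off it.

Each of the three principles therefore gives a matching of $\bigsqcup_i G_i$
that is perfect on $G_i$ exactly when $T_i$ has an infinite branch. The required
set is arithmetical in this matching and the trees.
\end{proof}

\section{A lower bound for graphs without infinite paths}\label{sec.rayless}

Corollary~6.13 of~\cite{fjlm} derives $\ATR$ from Finite Path $\PM$ together
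with $\PTI$. Its proof builds graphs for connectives, quantifiers and Turing
jumps, and assembles them by effective transfinite recursion. We use a single
tree instead, the game tree of Nim with two well-ordered heaps. Reading a
matching as a strategy is a classical idea; see Anderson~\cite{anderson}.

Work in $\ACA$. Let $X$ and $Y$ be countable well-orders, and add a top element
$\infty$ to each. A \emph{position} is a pair $(x,y)$ from the extended orders,
and a \emph{move} $p\to q$ lowers exactly one coordinate. There is no infinite
sequence of moves. Call a set $B$ of positions a \emph{defense} if, whenever
$p\in B$ and $p\to q$, there is a reply $q\to r$ with $r\in B$.

\begin{lemma}\label{lem.nim}
A defense $B$ is an order isomorphism between initial segments of the two
extended orders. In particular, no position has moves to two distinct members of
$B$.
\end{lemma}

\begin{proof}
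No move joins two members of $B$, for the reply would be another such move, and
we could continue forever. So $B$ is an injective partial function. If
$(x,y)\in B$ and $x'<x$, then by injectivity the reply to $(x',y)$ must be some
$(x',y')\in B$ with $y'<y$. Thus $B$ preserves order and its domain is an
initial segment. By symmetry, so is its range.

Two moves from $(x,y)$ lead either to positions that share a coordinate, or to
$(x',y)$ and $(x,y')$ with $x'<x$ and $y'<y$. Neither pair can lie in an order
isomorphism.
\end{proof}

\begin{theorem}\label{thm.atr}
Finite Path $\PM$ implies $\ATR$ over $\RCA$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.aca} we have $\ACA$. By Friedman's theorem
\cite[Theorem~V.6.8]{simpson}, it suffices to show that of any two countable
well-orders $X$ and $Y$, one is isomorphic to an initial segment, possibly all,
of the other. By Lemma~\ref{lem.nim}, we need only find a defense containing a
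position with a coordinate $\infty$.

Let $T$ be the tree of finite sequences of moves from $(\infty,\infty)$, viewed
as a graph in which each node is adjacent to its children. An infinite path
would eventually move away from the root forever, so there is none. Suppose that
$D\subseteq T$ satisfies
\begin{equation}\label{eq.reply}
\text{every child of a node in $D$ has a child in $D$.}\tag{$\dagger$}
\end{equation}
Then the positions at the nodes of $D$ form a defense. By Finite Path $\PM$,
either $T$ has a perfect matching or condition~(A) fails.

If $T$ has a perfect matching, let $D$ consist of the nodes matched to their
parents. A child of such a node must be matched to one of its own children, so
\eqref{eq.reply} holds. The partner of the root is in $D$, and its position has
a coordinate $\infty$.

Otherwise there are a matching $M$ and an uncovered node $s$ at which no
augmenting path starts. Let $D$ consist of the last nodes of the $M$-paths of
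even length from $s$, including $s$ itself. Every neighbor $t$ of a node
$d\in D$ has two neighbors in $D$. Indeed, if $t$ lies on the path from $s$ to
$d$, then it immediately precedes $d$, and both its neighbors on that path are
in $D$. If not, the path extends to $t$ and, since it is not augmenting, on to
the partner of $t$. In particular, \eqref{eq.reply} holds.

Take a node of $D$ nearest the root. If it had a parent, then that parent would
have two children in $D$, contrary to Lemma~\ref{lem.nim}. So the root is in
$D$, and the defense contains $(\infty,\infty)$.
\end{proof}

Thus $\PM$ and Finite Path $\PM$ both lie between $\ATR$ and $\PCA$. We do not
settle the following question from~\cite{fjlm}.

\begin{question}
Is $\PM$, or at least Finite Path $\PM$, provable in $\ATR$?
\end{question}

\end{document}
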